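# A short proof of the Lehrer–Zhang theorem on the Brauer algebra and tensor space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehrer and Zhang proved that the kernel of the action of the Brauer algebra on orthogonal or symplectic tensor space is generated by one explicit quasi-idempotent. We give a short proof from the definition of the action. It uses no representation theory and assumes neither fundamental theorem of invariant theory. It works over every field in the symplectic case. For O(m) it works in characteristic 0 and in odd characteristic greater than ⌊(m+1)/2⌋, and we show that this bound is sharp.

## 1. The theorem

Let $K$ be a field, and let $V$ be a $K$-vector space of dimension $m\ge1$ with a nondegenerate bilinear form. There are two cases.

- **(O)** The form is symmetric and $\operatorname{char}K\ne2$. Put $\epsilon=1$ and $d=m$.
- **(Sp)** The form is alternating. Put $\epsilon=-1$ and $d=m/2$.

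Throughout, $N=d+1$ and $\ell=\lfloor N/2\rfloor$. Matchings are perfect and ideals are two-sided.

A *diagram* is a matching of the top vertices $1,\dots,r$ and the bottom vertices $1',\dots,r'$. We write $ab$ for the arc joining $a$ and $b$. The diagrams form a basis of the Brauer algebra $\mathcal B_r=\mathcal B_r(\epsilon m)$. The product $DM$ is obtained by placing $D$ above $M$ and replacing each closed loop by the scalar $\epsilon m$.

The diagrams with no arc inside a row form the symmetric group $\mathfrak S_r$, with simple transpositions $s_i$. Let $e_{ij}$ be the diagram with arcs $ij$, $i'j'$ and $kk'$ for $k\ne i,j$, and put $e_i=e_{i,i+1}$. We write $\otimes$ for juxtaposition, and for $r\ge N$ we embed $\mathcal B_N$ in $\mathcal B_r$ by $x\mapsto x\otimes1$.

In Brauer's representation $F_r:\mathcal B_r\to\operatorname{End}(V^{\otimes r})$ [Br], the generators act on factors $i,i+1$ by
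$$s_i:\ v\otimes w\mapsto\epsilon\,w\otimes v,\qquad e_i:\ v\otimes w\mapsto(v,w)\sum_j u_j\otimes\bar u_j .$$
Here $(u_j)$ and $(\bar u_j)$ are bases with $(\bar u_j,u_k)=\delta_{jk}$.

Order the vertices by
$$1<2<\dots<r<r'<\dots<2'<1',$$
and let $\operatorname{inv}$ count the inversions of a sequence of vertices. For a set $S$ of $2N$ vertices, let $\operatorname{Pf}(S)$ be the sum of all matchings of $S$. For disjoint sets $A,B$ of $N$ vertices each, let
$$\Delta(A,B)=\sum(-1)^{\operatorname{inv}(a_1,b_1,\dots,a_N,b_N)}\,\{a_1b_1,\dots,a_Nb_N\},$$
summed over the $N!$ matchings with all $a_i\in A$ and $b_i\in B$. The sign does not depend on the order in which the arcs are listed.

In $\mathcal B_N$, write $\Delta(A)=\Delta(A,A^c)$ and define
$$\Phi=\text{the sum of all diagrams},\qquad E_p=\pm\Delta(\{1,\dots,p,(p+1)',\dots,N'\})\quad(0\le p\le N).$$
The sign is chosen so that the identity has coefficient $1$. These are the elements of Lehrer and Zhang; their formulas are recovered in §5.

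**Theorem 1.**

1. *If $r\le d$, then $F_r$ is injective.*
2. *In case (Sp), if $r>d$, the ideal $\ker F_r$ is generated by $\Phi$.*
3. *In case (O), if $r>d$, the ideal $\ker F_r$ is generated by $E_0,\dots,E_\ell$. If $\ell!\neq0$ in $K$, it is generated by $E_\ell$ alone.*
4. *Every diagram of $\mathcal B_N$ that is not a permutation annihilates $\Phi$ in case (Sp), and each $E_p$ in case (O), on both sides. In the respective cases, $\Phi^2=N!\,\Phi$ and $E_p^2=p!\,(N-p)!\,E_p$.*

This contains the main theorems of [LZ2], namely Theorems 5.9 and 6.10 in characteristic $0$, and their extension to characteristic at least $m+2$ (Scholium 7.4).

In characteristic $0$, the first fundamental theorem [Br, W] says that the image of $F_r$ is $\operatorname{End}_G(V^{\otimes r})$, where $G$ is the isometry group. So, exactly as in [LZ2], Theorem 1 presents this algebra as $\mathcal B_r$ with the one extra relation $\Phi=0$ or $E_\ell=0$. We use the first fundamental theorem nowhere else.

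### Previous proofs

Lehrer and Zhang proved the orthogonal case in [LZ1]. They quote the classical second fundamental theorem, and then use recursions in the Brauer algebra, a reduction of the list of generators, and Pieri's rule.

Hu and Xiao [HX1] obtained a single generator in the symplectic case, using the representation theory of Brauer and BMW algebras. The proof in [LZ2] starts from the second fundamental theorem. It then uses diagram recursions for symmetrisers, a trace computation with a binomial identity, and an induction on $r$.

Gavarini [Ga] deduced from invariant theory that diagrammatic minors or Pfaffians span the kernel. Hu and Xiao [HX2, §3] showed that $E_0,\dots,E_\ell$ generate it in every characteristic other than $2$, using an integral basis of Doty and Hu. Bowman, Enyang and Goodman [BEG] obtain generation by minors or Pfaffians from cellular bases.

Rubey and Westbury [RW] describe $\Phi$ as the sum of all diagrams and give a combinatorial proof that Pfaffians span the kernel. Their proof uses the first fundamental theorem, the symplectic branching rule and a bijection of Sundaram.

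### What is new

The contribution is a complete elementary proof, in §§2–5, that needs none of these tools. It has four steps.

- One evaluation on basis vectors shows that minors or Pfaffians span the kernel (§2).
- The identity $R=R^*e_{ij}$ reduces all of them to degree $N$ (§3). This finishes the symplectic case.
- A cancellation in pairs and a count of subsets give $E_p\in\langle E_{p+1}\rangle$ (§4). This finishes the orthogonal case.
- Quasi-idempotence follows from injectivity in degree $d$ (§5).

The statement of the first step is classical, and I do not claim its method. It is a condensed form of the straightening by monotone subsequences of Baik and Rains [BR, §8], who obtained the corresponding bases of invariants. See [BDM, §3] for the analogous triangular evaluation for $\mathrm{GL}_m$, and [EH] for the connection with lexicographic Gröbner bases. The step is proved in full below.

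The exact range of characteristics also appears to be new.

**Theorem 2.** *In case (O), if $\ell!=0$ in $K$, then $E_\ell$ does not generate $\ker F_N$.*

This contradicts the assertion in [HX2, Theorem 1.3], repeated in [LZ2, Remark 7.5], that $E_\ell$ generates in every odd characteristic. Theorem 2 is proved in §6, which is not needed for Theorem 1. The presentation of the Brauer category and the quantum analogues in [LZ2] are separate results, neither used nor reproved here.

## 2. A spanning set for the kernel

Let $v=(v_a)$ assign a vector to each vertex. For $x\in\mathcal B_r$ put
$$\langle x,v\rangle=\bigl(v_1\otimes\dots\otimes v_r,\ F_r(x)(v_{1'}\otimes\dots\otimes v_{r'})\bigr),$$
using the product form on $V^{\otimes r}$. Then $x\in\ker F_r$ if and only if $\langle x,v\rangle=0$ for all $v$. For a diagram $D=\{a_1b_1,\dots,a_rb_r\}$ we have
$$\langle D,v\rangle=\epsilon^{\operatorname{inv}(a_1,b_1,\dots,a_r,b_r)}\prod_{i=1}^r(v_{a_i},v_{b_i}).\tag{1}$$

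To check this, note that the right side does not depend on the order or orientation of the arcs. Replacing $D$ by $s_iD$ or $Ds_i$ changes both sides in the same way: two vectors are interchanged and a factor $\epsilon$ appears. So we may take $D=e_1e_3\cdots e_{2k-1}$ with $k\ge0$. Orient its arcs so that $a_i<b_i$. No two arcs cross, so the number of inversions is even. Now (1) follows from
$$(v_{1'},v_{2'})\sum_j(v_1,u_j)(v_2,\bar u_j)=(v_1,v_2)(v_{2'},v_{1'}).$$

A **relation** is an element $Z\sqcup\beta$ of $\mathcal B_r$, where $Z=\Delta(A,B)$ in case (O) and $Z=\operatorname{Pf}(S)$ in case (Sp). Here $\beta$ is a fixed matching of the remaining vertices, adjoined to every term of $Z$. Any permutation of the $2r$ vertices takes a relation to a relation, up to sign.

**Proposition 3.** *The relations span $\ker F_r$.*

*Proof.* By (1), $\langle Z\sqcup\beta,v\rangle$ has as a factor either the determinant of $((v_a,v_b))_{a\in A,b\in B}$ or the Pfaffian of $((v_a,v_b))_{a,b\in S}$. These matrices have sizes $m+1$ and $m+2$ respectively, and rank at most $m$. So every relation lies in the kernel.

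For the converse, consider disjoint arcs $a_1b_1,\dots,a_kb_k$ with $a_i<b_i$ and $a_1<\dots<a_k$. Call the $a_i$ left ends and the $b_i$ right ends. The arcs form a *queue* if $b_1<\dots<b_k$, and a *rainbow* if $b_1>\dots>b_k$.

Regard matchings as involutions, and order the matchings of a given set lexicographically: $D<M$ if $D(a)<M(a)$ at the first vertex $a$ where they differ. This order respects disjoint unions: if $D_i\le M_i$ for all $i$, then $\bigsqcup D_i\le\bigsqcup M_i$. We need three observations.

**(a)** A rainbow is the largest matching of its vertices, because it reverses their order.

**(b)** A queue is the smallest matching that joins its set of left ends to its set of right ends, because it is increasing on each of these sets.

**(c)** A diagram with no queue of $N$ arcs is a disjoint union of $d$ rainbows, some possibly empty. The same holds with "queue" and "rainbow" interchanged.

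For (c), use Mirsky's colouring [M]: colour each arc by the size of the longest queue in which it is the last arc. The colours lie in $\{1,\dots,d\}$. Two arcs of the same colour cannot form a queue, so each colour class is a rainbow. The other statement is proved in the same way.

Now let $0\ne x\in\ker F_r$.

*Case (O).* Let $D$ be the smallest diagram occurring in $x$. Suppose that $D$ is a disjoint union of rainbows $D_1,\dots,D_d$. Take an orthogonal basis $u_1,\dots,u_d$, and let $v$ assign $u_i$ to every vertex of $D_i$. By (1), $\langle M,v\rangle\ne0$ exactly when the diagram $M$ matches the vertices of each $D_i$ among themselves. This holds for $M=D$, and by (a) it forces $M\le D$. So exactly one term of $x$ contributes to $\langle x,v\rangle$, contradicting $\langle x,v\rangle=0$.

By (c), therefore, $D=Q\sqcup\beta$ for a queue $Q$ of $N$ arcs. Let $A$ and $B$ be its sets of left and right ends. By (b), $D$ is the smallest diagram in the relation $\Delta(A,B)\sqcup\beta$, where it has coefficient $\pm1$. Subtracting a multiple of this relation from $x$ leaves either $0$ or a kernel element whose smallest diagram is larger. There are finitely many diagrams, so repeating this reduces $x$ to $0$.

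*Case (Sp).* Let $D$ be the largest diagram occurring in $x$. Suppose that $D$ is a disjoint union of queues $D_1,\dots,D_d$. Take a symplectic basis $u_1,w_1,\dots,u_d,w_d$. Let $v$ assign $u_i$ to the left ends of $D_i$ and $w_i$ to its right ends. Then $\langle M,v\rangle\ne0$ exactly when $M$ joins the left ends of each $D_i$ to its right ends. This holds for $M=D$, and by (b) it forces $M\ge D$. We get the same contradiction.

So $D=Q\sqcup\beta$ for a rainbow $Q$ on a set $S$ of $2N$ vertices. By (a), $D$ is the largest diagram in $\operatorname{Pf}(S)\sqcup\beta$. Subtract and repeat as before. ∎

If $r\le d$ there are no relations. This proves Theorem 1(1).

## 3. Reduction to degree $N$

**Lemma 4.** *For $r\ge N$, every relation in $\mathcal B_r$ lies in the ideal generated by the relations in $\mathcal B_N$.*

*Proof.* Let $R=Z\sqcup\beta$, where $Z$ occupies $N+k$ top vertices and $N-k$ bottom vertices. We use induction on $|k|$.

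If $k=0$, permute each row so that $Z$ occupies its first $N$ vertices. This gives
$$R=\pm\sigma(Z_0\otimes\beta_0)\tau=\pm\sigma(Z_0\otimes1)(1\otimes\beta_0)\tau,$$
where $\sigma,\tau\in\mathfrak S_r$, $Z_0$ is a relation in $\mathcal B_N$, and $\beta_0$ is a diagram in $\mathcal B_{r-N}$.

If $k>0$, then $\beta$ has more bottom vertices than top vertices, so it contains an arc $i'j'$. Choose a top vertex $a$ of $Z$, and obtain $R^*$ from $R$ by interchanging the vertices $a$ and $i'$. Up to sign, $R^*$ is a relation with $k-1$ in place of $k$. Moreover
$$R=R^*e_{ij}.$$
Indeed, in each term of the product, the strand from $a$ runs to $j'$, follows the upper arc of $e_{ij}$ to $i'$, and continues to the original partner of $a$. The lower arc of $e_{ij}$ restores $i'j'$. The other arcs are unchanged, and no loop is formed.

The case $k<0$ is the mirror image, with $e_{ij}$ on the left. ∎

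In case (Sp), the only relation in $\mathcal B_N$ is $\Phi$. This proves Theorem 1(2).

## 4. One generator in the orthogonal case

In case (O), the relations in $\mathcal B_N$ are the $\Delta(A)$. Call the number of top vertices in $A$ its *type*. If $A$ has type $p$, then $\Delta(A)=\pm\sigma E_p\tau$ for some $\sigma,\tau\in\mathfrak S_N$. Also $\Delta(A)=\pm\Delta(A^c)$, and $A^c$ has type $N-p$. Hence $E_0,\dots,E_\ell$ generate $\ker F_r$. The next lemma completes the proof of Theorem 1(3).

**Lemma 5.** *If $0\le p<\ell$ and $(p+1)!\ne0$ in $K$, then $E_p$ lies in the ideal $J$ of $\mathcal B_N$ generated by $E_{p+1}$.*

*Proof.* For any set $T$ of $N+1$ vertices,
$$\sum_{t\in T}\Delta(T\setminus\{t\})=0.\tag{2}$$
Indeed, a diagram occurring in one of these terms has exactly one arc $tu$ inside $T$. It occurs only in the terms indexed by $t$ and $u$. Its two signs are opposite, because only the orientation of that arc changes.

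Put $C=\{(p+1)',\dots,N'\}$ and $X=\{1,\dots,2p+1\}$. For each $p$-subset $P\subset X$, let $f(P)$ be the class of $\Delta(P\cup C)$ modulo $J$. Apply (2) to $T=U\cup C$, where $U\subseteq X$ has $p+1$ elements. The terms with $t\in C$ have type $p+1$ and lie in $J$, so
$$\sum_{t\in U}f(U\setminus\{t\})=0.\tag{3}$$

Call the elements $1,\dots,p$ of $X$ *small* and the other $p+1$ *large*. Let $g_j$ be the sum of $f(P)$ over all $P$ with exactly $j$ large elements. Thus $g_{p+1}=0$, and $g_0$ is the class of $\pm E_p$.

Sum (3) over all $U$ with exactly $j+1$ large elements. A set $P$ with $j$ large elements extends to such a $U$ in $p+1-j$ ways. One with $j+1$ large elements extends in $j+1$ ways, by adding a missing small element. Hence
$$(p+1-j)\,g_j+(j+1)\,g_{j+1}=0\qquad(0\le j\le p).$$
Since $1,\dots,p+1$ are invertible, $g_p=g_{p-1}=\dots=g_0=0$. ∎

Identity (2) is a relation of Garnir type. The last step is the familiar argument for the rank of an inclusion matrix of subsets; compare [Go].

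## 5. Quasi-idempotence and the explicit formulas

*Proof of Theorem 1(4).* Let $Z$ be $\Phi$ or $E_p$, according to the case, and let $D\in\mathcal B_N$ be a diagram that is not a permutation. Then $D$ has an arc $ab$ in its bottom row, and this arc belongs to every diagram in $ZD$. Write $ZD=y\sqcup\{ab\}$. Regard $y$ as an element of $\mathcal B_d$ by relabelling the other $2d$ vertices in order. Since $ZD\in\ker F_N$, formula (1) gives
$$0=\langle ZD,v\rangle=\pm(v_a,v_b)\langle y,v\rangle$$
for all $v$. So $y\in\ker F_d=0$. Thus $ZD=0$, and likewise $DZ=0$.

It follows that $Z^2$ equals $Z$ times the permutation part of $Z$. The permutation part of $\Phi$ is $\Sigma=\sum_{\sigma\in\mathfrak S_N}\sigma$, and $\sigma\Phi=\Phi\sigma=\Phi$. The permutation part of $E_p$ is
$$\alpha_p=\sum_{\sigma\in H}\operatorname{sgn}(\sigma)\,\sigma,\qquad H=\mathfrak S_p\times\mathfrak S_{N-p},$$
and $\sigma E_p=E_p\sigma=\operatorname{sgn}(\sigma)E_p$ for $\sigma\in H$. Hence $\Phi^2=N!\,\Phi$ and $E_p^2=|H|\,E_p$. ∎

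This completes the proof of Theorem 1. It also shows that, when $N!\ne0$ in $K$, the element $\Phi/N!$ is the central idempotent of the trivial representation $s_i\mapsto1$, $e_i\mapsto0$.

Lehrer and Zhang write the generators as
$$\Phi=\sum_{k=0}^{\ell}\frac{\Sigma\,\bigl(\prod_{i=1}^ke_{N+1-2i}\bigr)\,\Sigma}{(2^kk!)^2\,(N-2k)!},\qquad 
E_p=\sum_{k=0}^{\min(p,N-p)}(-1)^k\,\frac{\alpha_p\,\bigl(\prod_{i=1}^ke_{p+1-i,\,p+i}\bigr)\,\alpha_p}{(k!)^2\,(p-k)!\,(N-p-k)!},$$
with the divisions carried out over $\mathbb Z$. These agree with our definitions by the orbit–stabiliser theorem. The diagrams with $k$ arcs in the top row that occur in $\Phi$, respectively $E_p$, form one orbit of $\mathfrak S_N\times\mathfrak S_N$, respectively $H\times H$. The displayed product of $e$'s represents this orbit and has coefficient $1$, respectively $(-1)^k$. The denominator is the order of its stabiliser.

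## 6. The bound on the characteristic is sharp

The smallest case of Theorem 2 can be checked directly.

**Example.** Let $m=5$ and $\operatorname{char}K=3$, so that $N=6$ and $\ell=3$. The group $\Gamma=\mathrm{PGL}_2(\mathbb F_5)\subset\mathfrak S_6$ has order $120$ and is sharply $3$-transitive. Define a linear form $\mu$ on $\mathcal B_6$ by $\mu(D)=\operatorname{sgn}(D)$ for $D\in\Gamma$, and $\mu(D)=0$ for all other diagrams.

For diagrams $D_1,D_2$, we have $\mu(D_1E_3D_2)=0$ unless both are permutations. If they are, then up to sign $\mu(D_1E_3D_2)$ counts the elements of $\Gamma$ taking one given $3$-set to another. This number is $6$, which is $0$ in $K$. But $\mu(E_1)$ is the order of a point stabiliser, which is $20\ne0$. So $E_1$ lies in the kernel but not in the ideal generated by $E_3$.

*Proof of Theorem 2.* Let $q=\operatorname{char}K$, so that $3\le q\le\ell$. Put $j=\ell-q$ and $n=N-2j\in\{2q,2q+1\}$. Let $L$ be the free abelian group on the diagrams of degree $N$. Define a homomorphism $\lambda:L\to\mathbb Z$ by
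$$\lambda(\sigma\otimes\tau)=\operatorname{sgn}(\sigma)\qquad(\sigma\in\mathfrak S_n,\ \tau\in(\mathfrak S_2)^j),$$
and $\lambda(D)=0$ for all other diagrams.

If $A$ has type $p$, the permutation part of $\Delta(A)$ is $\pm\sum_{\pi(Y)=X}\operatorname{sgn}(\pi)\pi$. Here $X=\{i:i\in A\}$ and $Y=\{i:i'\notin A\}$ both have $p$ elements. Thus
$$\lambda(\Delta(A))=\pm\sum_{(\sigma\otimes\tau)(Y)=X}\operatorname{sgn}(\tau).$$
This sum factors over the orbits of $\mathfrak S_n\times(\mathfrak S_2)^j$ on $\{1,\dots,N\}$. It vanishes unless every two-point orbit meets each of $X$ and $Y$ exactly once. In that case it equals $\pm k!\,(n-k)!$, where $k=p-j$. Therefore:

- $q$ divides $\lambda(\Delta(A))$ for every $A$, since $n\ge2q$.
- $q^2$ divides $\lambda(\Delta(A))$ for every $A$ of type $\ell$, since then $k=q$.
- For some $A_0$ of type $\ell-1$, we have $\lambda(\Delta(A_0))=\pm(q-1)!\,(n-q+1)!$. This is not divisible by $q^2$, since $n-q+1\le q+2<2q$.

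By Theorem 1(4), the ideal of $\mathcal B_N$ generated by $E_\ell$ is spanned by the $\Delta(A)$ with $A$ of type $\ell$. Suppose it contains $\Delta(A_0)$. A linear system over $\mathbb F_q$ that is solvable over $K$ is solvable over $\mathbb F_q$. So in $L$ we have
$$\Delta(A_0)=\sum_{A\text{ of type }\ell}c_A\,\Delta(A)+qy,\qquad c_A\in\mathbb Z,\ y\in L.$$

Now read this equation over $\mathbb Q$, with $V=\mathbb Q^m$ and its standard symmetric form. It shows that $y\in\ker F_N$. The reduction in the proof of Proposition 3 divides only by $\pm1$, so $y$ is an integer combination of relations. Hence $q$ divides $\lambda(y)$, and $q^2$ divides $\lambda(\Delta(A_0))$. This is a contradiction. ∎

## References

Theorem numbers refer to the arXiv versions.

[BR] J. Baik and E. M. Rains, *Algebraic aspects of increasing subsequences*, Duke Math. J. 109 (2001), 1–65.

[BDM] C. Bowman, S. Doty and S. Martin, *Canonical bases and new applications of increasing and decreasing subsequences to invariant theory*, arXiv:2206.12001.

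[BEG] C. Bowman, J. Enyang and F. M. Goodman, *The cellular second fundamental theorem of invariant theory for classical groups*, arXiv:1610.09009.

[Br] R. Brauer, *On algebras which are connected with the semisimple continuous groups*, Ann. of Math. 38 (1937), 857–872.

[EH] W. Q. Erickson and M. Hunziker, *Tensor invariants for classical groups revisited*, arXiv:2401.17496.

[Ga] F. Gavarini, *On the radical of Brauer algebras*, Math. Z. 260 (2008), 673–697.

[Go] D. H. Gottlieb, *A certain class of incidence matrices*, Proc. Amer. Math. Soc. 17 (1966), 1233–1237.

[HX1] J. Hu and Z. Xiao, *On tensor spaces for Birman–Murakami–Wenzl algebras*, J. Algebra 324 (2010), 2893–2922.

[HX2] J. Hu and Z. Xiao, *On a theorem of Lehrer and Zhang*, Doc. Math. 17 (2012), 245–270; arXiv:1105.5287.

[LZ1] G. I. Lehrer and R. B. Zhang, *The second fundamental theorem of invariant theory for the orthogonal group*, Ann. of Math. 176 (2012), 2031–2054; arXiv:1102.3221.

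[LZ2] G. I. Lehrer and R. B. Zhang, *The Brauer category and invariant theory*, J. Eur. Math. Soc. 17 (2015), 2311–2351; arXiv:1207.5889.

[M] L. Mirsky, *A dual of Dilworth's decomposition theorem*, Amer. Math. Monthly 78 (1971), 876–877.

[RW] M. Rubey and B. W. Westbury, *Combinatorics of symplectic invariant tensors*, arXiv:1504.02586.

[W] H. Weyl, *The Classical Groups: Their Invariants and Representations*, Princeton University Press, 1939.
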